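\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\def\dd{{\mathcal D}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\D{{\mathbb D}}
\def\eps{\varepsilon}
\def\bd{\widetilde{\partial\dd}}
\def\bD{\widetilde{\partial D}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mth}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Local regularity of Hua-harmonic functions]{Local boundary regularity of Hua-harmonic functions on tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Hua-harmonic function on an irreducible symmetric domain of tube type is pluriharmonic as soon as it satisfies a weak boundary regularity condition near a single minimal circle of the Shilov boundary. No growth condition is needed. The circle cannot be replaced by a smaller closed set, except on Lie balls of odd dimension, where one point is enough. The proof rests on a local theorem: near any boundary point, a regular Hua-harmonic function is the sum of a pluriharmonic function and a function that is real analytic across the boundary.
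\end{abstract}

\maketitle

\section{Introduction}

On the unit ball of $\C^n$, $n\geq2$, which is the bounded realization of the Siegel upper half-plane, solutions of the invariant Laplace equation have limited boundary regularity. Graham \cite{Gr} proved that those of class $C^n$ on the closed ball are pluriharmonic. The hypothesis has to be made on the whole sphere, since the Poisson-Szeg\H{o} integral of $f$ is real analytic across the boundary outside the support of $f$. Our purpose is to show that in higher rank a very small part of the boundary suffices, and to find how small it can be.

\smallskip

Let $\dd=V+i\Omega$ be the tube over an irreducible symmetric cone of dimension $n$ and rank $r\geq2$, and let $D$ be its bounded realization. The Poisson-Szeg\H{o} integrals of hyperfunctions on the Shilov boundary are the solutions of the Hua system \cite{JK}, which is recalled in \eqref{hua}. They are called Hua-harmonic. Let $\bD$ be the smooth part of $\partial D$. We say that such a function is \emph{regular} at a point of $\bD$ if, near that point, its transversal derivative of order $k=\lceil n/r\rceil$ is, in the sense of distributions,
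$$
o\bigl(\log(1/b)\bigr)\ \text{ if $n/r$ is an integer},\qquad o(b^{-1/2})\ \text{ otherwise},
$$
where $b$ is the transversal variable. Section \ref{special} gives the precise definition. Every bounded Hua-harmonic function satisfies this condition with $O$ in place of $o$. A function is \emph{regular near} a compact set $E\subset\partial D$ if it is regular at the points of $\bD$ that lie in some neighborhood of $E$. Nothing is required at the singular points of the boundary.

A \emph{minimal circle} is the boundary of a one-dimensional boundary component of $D$. It lies in the Shilov boundary, which has real dimension $n$. In the tube realization, an example is the line spanned by an extreme ray of $\Omega$, together with its point at infinity.

\begin{mth}
Let $F$ be a Hua-harmonic function on $D$, with no condition on its growth.
\begin{enumerate}
\item If $F$ is regular near a point $p\in\partial D$, then near $p$ it is the sum of a pluriharmonic function and a function that is real analytic in a full neighborhood of $p$.
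\item If $F$ is regular near one minimal circle, then $F$ is pluriharmonic.
\item If $r=2$ and $n$ is odd, the circle may be replaced by one point of the Shilov boundary, but not by any other boundary point. For all other domains it can be replaced neither by a proper closed subset nor by any compact set of zero length, even when $F$ is bounded.
\end{enumerate}
\end{mth}

The closest earlier result is due to Bonami, Buraczewski, Damek, Hulanicki and Jaming \cite{BBDHJ}. They proved that a bounded Hua-harmonic function on $\dd$ is pluriharmonic if its transversal derivatives up to order $k$ are bounded, as tempered distributions, along the whole smooth part of $\partial\dd$. Their theorem is contained in Theorem \ref{growth} below, where boundedness is replaced by the optimal growth condition. Asymptotic expansions of Hua-harmonic functions were studied by Trojan \cite{Tr}. For Bergman-harmonic functions, Graham's theorem was extended to several classical domains by Chen and Li \cite{CLi} (see also Xiao \cite{X}), and recently to all irreducible bounded symmetric domains by Chen and Liu \cite{CLiu}. In the tube case, \cite{CLiu} assumes regularity $C^{n/r}$ on all of $\overline D$, or $C^{n/r+\eps}$ when $n/r$ is not an integer. By (2), a Poisson-Szeg\H{o} integral needs to have this regularity only near one circle. We do not treat domains of non-tube type, and we do not classify all the sets that can replace the circle.

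\smallskip

From \cite{BBDHJ} we take the special coordinates and the reduction to an operator on a one-dimensional extension of the Heisenberg group. The Fourier analysis used there is global, so we argue differently. Regularity allows us to lift mixed derivatives of $F$ to solutions of a hypoelliptic Folland-Stein equation on a larger Heisenberg group. Viewing the normal variable as a radius is an old device \cite{We}; see also \cite{FGMT} for operators of this type. The lift gives analyticity along certain complex lines, and the automorphism group spreads it to the whole complex Hessian of $F$.

\smallskip

Section 2 contains the analysis on the Heisenberg group. Section 3 deals with tube domains, and the three parts of the Main Theorem are Theorems \ref{local}, \ref{circle} and \ref{optimal}. A lemma on separate analyticity and an example are left to the appendices.

\section{The theorem on the Heisenberg group}

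\subsection{Preliminaries on the Heisenberg group}

We realize $\mathbf H^m$ as $\R^m\times\R^m\times\R$ with the product
$$
(u,v,t)(u',v',t')=(u+u',\,v+v',\,t+t'+v\cdot u').
$$
The fields $X_j=\partial_{u_j}+v_j\partial_t$, $Y_j=\partial_{v_j}$ and $T=\partial_t$ are left-invariant, and $[Y_j,X_j]=T$. Put
$$
\mathcal L_\gamma=-\sum_{j=1}^m(X_j^2+Y_j^2)+i\gamma T .
$$
Folland and Stein \cite{FS} proved that for $-m<\gamma<m$ there is a locally integrable function $\Phi_\gamma$, real analytic off the origin, such that $g=(\mathcal L_\gamma g)*\Phi_\gamma$ for every compactly supported distribution $g$. Applying this to $\chi g$, where $\chi$ is a cut-off function equal to $1$ near $0$, gives the following.

\begin{lemma}\label{FS}
Let $|\gamma|<m$ and let $U$ be a neighborhood of $0$. There is a ball about $0$ in $\C^{2m+1}$ to which all distribution solutions of $\mathcal L_\gamma g=0$ on $U$ extend holomorphically. A family of solutions that is bounded as a set of distributions has uniformly bounded extensions.
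\end{lemma}

\subsection{The critical transversal derivative}

\begin{notation}
Given $m\geq1$, put $\nu=1+m/2$ and $k=\lceil\nu\rceil$. Let $\lambda(b)=\log(1/b)$ if $m$ is even, and $\lambda(b)=b^{-1/2}$ if $m$ is odd.
\end{notation}

Let $Q_0,Q_1$ be differential operators on a manifold $\Sigma$ with a smooth positive measure, and let $0<b_0<1$. We consider smooth solutions on $\Sigma\times(0,b_0]$ of
\begin{equation}\label{fuchs}
b\,\partial_b^2F-(\nu-1)\partial_bF=(Q_0+bQ_1)F
\end{equation}
such that $\|F\|_N=\sup b^N|F|$ is finite. In the next lemma, $H=O(\theta(b))$ means that for every $\psi\in C_c^\infty(\Sigma)$ we have $|\langle H(\cdot,b),\psi\rangle|\leq C\|F\|_N\theta(b)$, with $C$ independent of $F$ and $b$. The lemma refines the argument of \cite[\S2.7]{BBDHJ}.

\begin{lemma}\label{ode}
There is a distribution $B(F)=O(1)$ on $\Sigma$, linear in $F$, such that
$$
\partial_b^jF=O(1)\quad(j<k),\qquad \partial_b^kF=B(F)\lambda(b)+O(1).
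$$
If $B(F)=0$, then $\partial_b^jF=O(1)$ for every $j$.
\end{lemma}

\begin{proof}
Write $F^{(j)}=\partial_b^jF$. Differentiating \eqref{fuchs} $j-1$ times gives
\begin{equation}\label{rec}
\partial_b\bigl(b^{j-\nu}F^{(j)}\bigr)=b^{j-\nu-1}R_j,\qquad
R_j=(Q_0+bQ_1)F^{(j-1)}+(j-1)Q_1F^{(j-2)}.
\end{equation}
We integrate this identity from $b_0$. The constant of integration is always $O(1)$, because the mean of $F^{(j)}$ over $[b_0/2,b_0]$ is controlled by $F^{(j-1)}$.

Suppose that $F=O(b^{-a})$ with $a\in\{\frac12,\frac32,\dots\}$. The case $j=1$ gives $F'=O(b^{-a})$, and so $F=O(1+b^{1-a})$. After finitely many steps we get $F=O(1)$. Then \eqref{rec} gives $F^{(j)}=O(1)$ for $j<\nu$ by induction, and $R_k=O(1)$.

If $m$ is odd, then $\partial_b(b^{1/2}F^{(k)})=O(b^{-1/2})$, and the expansion follows. If $m$ is even, then $\partial_bF^{(k)}=R_k/b$. Hence $F^{(k)}$ and $\partial_bR_k$ are $O(\lambda(b))$. So $R_k$ has a limit $-B(F)$ at $0$, with $R_k=-B(F)+O(b\lambda(b))$, and the expansion follows again.

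Finally let $B(F)=0$ and $j>k$, and assume that the derivatives of order less than $j$ are $O(1)$. By \eqref{rec}, $F^{(j)}=C_jb^{\nu-j}+O(1)$ for some distribution $C_j$. Since $j-\nu\geq1$ and $F^{(j-1)}=O(1)$, we have $C_j=0$.
\end{proof}

\subsection{Analyticity of mixed derivatives}

On $\mathbf H^m\times(0,\infty)$ consider
$$
\Lambda=b(\partial_b^2+T^2)-\frac m2\,\partial_b-\frac12\mathcal L_0 .
$$
Up to normalization, $b\Lambda$ is the operator $L_{1/2}$ of \cite{BBDHJ}. The equation $\Lambda F=0$ has the form \eqref{fuchs}.

\begin{proposition}\label{heis}
Given $b_0$ and a neighborhood $U$ of $0$ in $\mathbf H^m$, there are $A,\eta>0$ with the following property. If $\Lambda F=0$ on $U\times(0,b_0]$, $\|F\|_N<\infty$ for some $N$, and $B(F)=0$, then
$$
\bigl|T^j\partial_b^l(\partial_b^2+T^2)F(0,b)\bigr|\leq C_N\|F\|_N\,A^{j+l}(j+l)!
\qquad(0<b<\eta,\ j+l\geq m).
$$
\end{proposition}

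It will matter that $A$ and $\eta$ do not depend on $N$.

\begin{proof}
Let $Z=T-i\partial_b$ and $\overline Z=T+i\partial_b$. Take $\alpha,\beta\geq1$ with $\alpha+\beta=m+2$, and put $H=Z^\alpha\overline Z{}^\beta F$ and $m'=2(\alpha+\beta)-m$. Since $[Z,\Lambda]=-iZ\overline Z$ and $[\overline Z,\Lambda]=iZ\overline Z$, we have
\begin{equation}\label{shift}
2b(\partial_b^2+T^2)H+m'\partial_bH-\mathcal L_0H-2i(\alpha-\beta)TH=0 .
\end{equation}
Introduce new variables $u',v'\in\R^{m'}$, and define near the origin of $\mathbf H^{m+m'}$
$$
g(u,u',v,v',t)=H\bigl(u,v,t,\tfrac12|v'|^2\bigr).
$$
The sum of the squares of the $2m'$ new vector fields acts on $g$ as $|v'|^2T^2+\Delta_{v'}$, that is, as $2b(\partial_b^2+T^2)+m'\partial_b$. So for $v'\neq0$, equation \eqref{shift} says that $\mathcal L_\gamma g=0$ on $\mathbf H^{m+m'}$, with $\gamma=2(\alpha-\beta)$.

By Lemma \ref{ode}, $g$ is a smooth function of $v'$ with values in distributions, also at $v'=0$. The equation therefore holds across $v'=0$. The same lemma and the Banach-Steinhaus theorem show that the distributions $g$ coming from functions with $\|F\|_N\leq1$ form a bounded set. As $\alpha,\beta\geq1$,
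$$
|\gamma|<2(\alpha+\beta)=m+m',
$$
and Lemma \ref{FS} applies. Restrict $g$ to $u=v=0$, $u'=0$, $v'=(\sigma,0,\dots,0)$. The result is even in $\sigma$. Hence $H(0,0,t,b)$ extends holomorphically to a fixed bidisc about $(t,b)=(0,0)$, where it is bounded by $C_N\|F\|_N$. Every derivative of order $m$ of $Z\overline ZF$ in $(t,b)$ is a linear combination of the functions $H$. Cauchy's inequalities finish the proof.
\end{proof}

\section{The main theorem on symmetric domains of tube type}

\subsection{Preliminaries on cones and tube domains}

We refer to \cite{FK} for the facts in this subsection. The space $V$ is a simple Euclidean Jordan algebra with unit $e$, Peirce constant $d$, determinant $\det$, and scalar product $\langle x,y\rangle=\mathrm{tr}(xy)$. We write $L(x)$ for multiplication by $x$, $P(x)$ for the quadratic representation, and $x\,\Box\,y=L(xy)+[L(x),L(y)]$. From now on
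$$
m=(r-1)d,\qquad\text{so that}\quad\nu=n/r .
$$
Let $G_\Omega$ and $G$ be the connected automorphism groups of $\Omega$ and $\dd$. The Lie algebra $\mathfrak g_\Omega$ is spanned by the operators $x\,\Box\,y$ and is stable under transposition. We have $P(ge)=gg^{t}$ for $g\in G_\Omega$. The Lie algebra $\mathfrak g$ consists of polynomial vector fields.

The Cayley transform $z\mapsto(z-ie)(z+ie)^{-1}$ identifies $\dd$ with $D$. It identifies the closure $\overline\dd$ in $V^\C$ with $\{w\in\overline D:\det(e-w)\neq0\}$. Elements of $G$ extend holomorphically to a neighborhood of $\overline D$, and every point of $\overline D$ is moved into $\overline\dd$ by a rotation. The set $\bD$ is a $G$-orbit, whose part in $\overline\dd$ is
$$
\bd=\{x+iy\in\partial\dd:\ y\text{ has rank }r-1\}.
$$
Let $c$ be a primitive idempotent and $e'=e-c$. The eigenspaces of $L(c)$ for $0,\frac12,1$ give $V=V'\oplus W\oplus\R c$, with $\dim W=m$. The minimal circles are the images under $G$ of $\Gamma=\{-e'+\zeta c:|\zeta|=1\}\subset\partial D$, which is the closure of the line $\R c\subset\partial\dd$.

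Fix an orthonormal basis $(e_j)$ of $V$. Let $M_F(z)$ be the complex Hessian of $F$, that is, the bilinear form with $M_F(e_j,e_l)=\partial_{z_j}\partial_{\bar z_l}F$. At $ie$ the Hua system reads $\sum M_F(e_j,e_l)\,e_j\,\Box\,e_l=0$. Since it is $G$-invariant and $\langle(e_j\,\Box\,e_l)v,w\rangle=\langle(v\,\Box\,w)e_j,e_l\rangle$, at $z=x+iy$ it is equivalent to
\begin{equation}\label{hua}
\sum_jM_F(z)\bigl(XP(y)e_j,e_j\bigr)=0\qquad\text{for all }X\in\mathfrak g_\Omega .
\end{equation}
For $X=\mathrm{Id}$ this is the Laplace-Beltrami equation, so local solutions are real analytic. The Poisson-Szeg\H{o} kernels $(\det y)^\nu|\det(z-\xi)|^{-2\nu}$, $\xi\in V$, are solutions. Letting $\xi\to\infty$ along $\R e$, we see that $(\det y)^\nu$ is one too.

When we extend a real analytic function of $x+iy$ holomorphically, we regard $(x,y)$ as a point of $\C^{2n}$.

\subsection{Special coordinates and regular points}\label{special}

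Take a Jordan frame $c_1,\dots,c_r=c$. Let $S$ be the associated triangular group of affine maps, which acts simply transitively on $\dd$ and whose linear parts preserve $\R c$. Let $S'$ be the subgroup of elements whose linear part fixes $c$. The map
$$
S'\times\R\ni(s,b)\longmapsto s(ie'+ibc)=s(ie')+ibc
$$
is a diffeomorphism onto an open subset of $V^\C$. It sends $\{b>0\}$ onto $\dd$, and $\{b=0\}$ onto an open subset of $\bd$. These are the special coordinates of \cite[\S3.4]{BBDHJ}. As the frame varies, they cover $\bd$. Locally, $b$ is comparable to the distance $\delta$ to the boundary.

For $v\in W$, the map $\tau(v)=\exp(2v\,\Box\,e')$ fixes $c$, sends $w\in W$ to $w+\langle v,w\rangle c$, and sends $e'$ to $e'+v+\frac12|v|^2c$. Identifying $W$ with $\R^m$, we embed $\mathbf H^m$ in $S'$ by letting $\omega=(u,v,t)$ act as $z\mapsto u+tc+\tau(v)z$. The next lemma is the reduction used in \cite{BBDHJ}.

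\begin{lemma}\label{slice}
If $F$ is Hua-harmonic and $s\in S'$, then $F_s(\omega,b)=F(s\omega,b)$ satisfies $\Lambda F_s=0$ wherever it is defined.
\end{lemma}

\begin{proof}
By invariance, it suffices to check this for $s=\mathrm{id}$ at $\omega=0$. We have
$$
\omega(ie'+ibc)=ie'+(u+iv)+\bigl(t+ib+\tfrac i2|v|^2\bigr)c .
$$
So at $\omega=0$ the Euclidean Laplacians of $F$ along $W^\C$ and $\C c$ are $(-\mathcal L_0-m\partial_b)F_s$ and $(\partial_b^2+T^2)F_s$. The operator $L(c)P(e'+bc)$ equals $0$, $b/2$, $b^2$ on $V'$, $W$, $\R c$. Take $X=L(c)$ in \eqref{hua}.
\end{proof}

In particular, $F$ itself satisfies an equation of the form \eqref{fuchs} in special coordinates, with left-invariant operators $Q_0,Q_1$ on $S'$.

\begin{definition}
Let $q\in\bd$, and let $F$ be Hua-harmonic in $\dd$ near $q$. We say that $F$ is \emph{regular at} $q$ if, in some special coordinate system with $q=(s_0,0)$, there is a neighborhood $\Sigma$ of $s_0$ such that
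\begin{equation}\label{cond}
\int_{S'}\partial_b^kF(s,b)\psi(s)\,ds=o\bigl(\lambda(b)\bigr)\quad\text{as }b\to0,\qquad\text{for all }\psi\in C_c^\infty(\Sigma).
\end{equation}
\end{definition}

\begin{lemma}\label{approx}
The function $F$ is regular at $q$ if and only if there are a neighborhood $\mathcal V$ of $q$, a number $N$, and Hua-harmonic functions $F_j\in C^\infty(\overline\dd\cap\mathcal V)$ such that $\delta^N(F-F_j)\to0$ uniformly on $\dd\cap\mathcal V$. In that case $XF$ is regular at $q$ for every $X\in\mathfrak g$.
\end{lemma}

\begin{proof}
If the $F_j$ exist, then $B(F_j)=0$ near $q$ in every special coordinate system containing $q$. By Lemma \ref{ode}, $B(F)=0$ there, which gives \eqref{cond}.

Conversely, assume \eqref{cond}. Since $\lambda$ is integrable, $F(\cdot,b)$ is bounded in the sense of distributions. By the Banach-Steinhaus theorem, it is locally bounded in the dual of some $C^l$. Let $a_b=P(e'+\sqrt b\,c)$. For $(s,b)$ close to $q$, the automorphism $sa_b$ sends $ie$ to $(s,b)$, and it sends a fixed small ball about $ie$ into the region where this bound holds. On that ball, $F\circ sa_b$ solves the Laplace-Beltrami equation. As $\|a_b^{-1}\|=1/b$, interior elliptic estimates give $|F|\leq C\delta^{-N}$ near $q$, for some $N$.

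Let $F_j(z)=\int_{S'}F(\sigma z)\varphi_j(\sigma)\,d\sigma$, where $(\varphi_j)$ is a smooth approximate identity with small supports and $d\sigma$ is a right Haar measure. Then $F_j$ is Hua-harmonic, and
$$
F_j(s,b)=\int_{S'}F(\sigma,b)\varphi_j(\sigma s^{-1})\,d\sigma .
$$
Condition \eqref{cond} means that $B(F)=0$. So by Lemma \ref{ode} and the Banach-Steinhaus theorem, all derivatives of $F_j$ are bounded near $q$. Moreover $|F_j|\leq C\delta^{-N}$, and $F_j\to F$ locally uniformly in the interior. Hence $\delta^{N+1}(F-F_j)\to0$ uniformly near $q$.

Finally, the same interior estimates show that a bound by $\eps\delta^{-N}$ for a solution implies a bound by $C\eps\delta^{-N-1}$ for its gradient, in a smaller neighborhood. So the functions $XF_j$ approximate $XF$ as required.
\end{proof}

Thus regularity does not depend on the coordinates and is invariant under $G$. This defines it at every point of $\bD$. The approximation can also be restricted to the slices of Lemma \ref{slice}. Therefore $B(F_s)=0$ near every $\omega$ such that $F$ is regular at $(s\omega,0)$.

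\begin{remark}
By Lemma \ref{ode}, every bounded Hua-harmonic function satisfies \eqref{cond} with $O$ in place of $o$, so the order in \eqref{cond} cannot be weakened in what follows. The lemma also shows that $F$ is regular at $q$ if, near $q$, it is of class $C^\nu$ up to the boundary for integer $\nu$, or of class $C^{\nu+\eps}$ otherwise. Since $k=\bigl[\frac{(r-1)d+1}2\bigr]+1$, the hypothesis of the main theorem of \cite{BBDHJ} implies regularity at every point of $\bd$.
\end{remark}

\subsection{The local theorem}

For a primitive idempotent $c$, let $\partial_c$ and $\bar\partial_c$ be the holomorphic and anti-holomorphic derivatives in the direction $c$, and put $\Delta_c=\partial_c\bar\partial_c$. Let $\mathcal E$ be the complex span of the transforms of $\Delta_c$ under $G$. It does not depend on $c$. Each transform of $\partial_c$ is the holomorphic part of an element of $\mathfrak g$. So $\mathcal E$ is finite dimensional, and its elements have the form $\sum a_{jl}\partial_{z_j}\partial_{\bar z_l}$ with polynomial coefficients.

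\begin{lemma}\label{span}
If $\Delta_c(F\circ g)(ie)=0$ for all $g\in G$, then $F$ is pluriharmonic. Moreover, for some integer $h\geq0$, each operator $(\det y)^h\partial_{z_j}\partial_{\bar z_l}$ is a combination of elements of $\mathcal E$ with polynomial coefficients.
\end{lemma}

\begin{proof}
Consider the images of $c$ under the isotropy group of $ie$. Their positive multiples are the elements of rank one in $V^\C$, which form a connected complex manifold spanning $V^\C$. If a sesquilinear form $H$ satisfies $H(v,v)=0$ on this manifold, then $H(v,w)=0$ for all $v,w$ in it, because $H$ is holomorphic in $v$ and anti-holomorphic in $w$. Hence $H=0$. This proves the first assertion (compare \cite{X}). It also shows that the values at $ie$ of the elements of $\mathcal E$ span all the $\partial_{z_j}\partial_{\bar z_l}$.

The space $\mathcal E$ is invariant under the complexification of the affine group $(x,y)\mapsto(gx+a,gy)$, $g\in G_\Omega$, $a\in V$. This complex group is transitive on $\{(x,y)\in\C^{2n}:\det y\neq0\}$. So the minors of order $n^2$ of the coefficient matrix of a basis of $\mathcal E$ have no common zero in that set. The Nullstellensatz and Cramer's rule give the second assertion.
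\end{proof}

\begin{theorem}\label{local}
Let $\mathcal U$ be an open neighborhood of a point $p\in\partial\dd$. Let $\mathcal R$ be the space of Hua-harmonic functions on $\dd\cap\mathcal U$ that are regular at every point of $\bd\cap\mathcal U$. There is a ball $\mathcal B\subset\C^{2n}$ centered at $p$ to which $M_F$ extends holomorphically for every $F\in\mathcal R$. Consequently, near $p$, each $F\in\mathcal R$ is the sum of a pluriharmonic function and a function that is real analytic in a full neighborhood of $p$.
\end{theorem}

\begin{proof}
By Lemma \ref{approx}, $\mathcal R$ is stable under $\mathfrak g$. After an affine automorphism, $p=ie_0$ with $e_0\neq e$ an idempotent, possibly $0$. The primitive idempotents form a connected analytic manifold that spans $V$. We may therefore choose a basis $c^1,\dots,c^n$ of $V$ consisting of primitive idempotents with $\langle c^j,e-e_0\rangle>0$.

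\smallskip
\emph{Step 1: analyticity along lines.} Let $c$ be one of the $c^j$. Given a ball $\mathcal U'\subset\mathcal U$ about $p$ and $A_0>0$, let $\mathcal A_c$ be the space of smooth functions $f$ on $\dd\cap\mathcal U'$ such that
\begin{equation}\label{Ac}
\sup_K\bigl|\partial_{x,y}^\alpha\,\partial_c^j\bar\partial_c^lf\bigr|\leq C_{K,\alpha,A}\,A^{j+l}(j+l)!\qquad(j,l\geq0)
\end{equation}
for all compact $K\subset\dd\cap\mathcal U'$, all multi-indices $\alpha$ and all $A>A_0$. This space is stable under differential operators with polynomial coefficients. We claim that $\mathcal U'$ and $A_0$ can be chosen so that $\Delta_c\mathcal R\subset\mathcal A_c$.

Write $z=x+iy\in\dd$ as $(s,b)$ in special coordinates attached to $c$, and let $g$ be the linear part of $s$. Since $y-bc\in\overline\Omega$, we have $b\langle c,e-e_0\rangle\leq\langle y,e-e_0\rangle$. Hence $b\to0$ and $s(ie')\to p$ as $z\to p$. Also $g$ stays bounded, because $gg^t=P\bigl(y+(1-b)c\bigr)$. So there are a bounded neighborhood $U$ of $0$ in $\mathbf H^m$ and a number $b_0$ such that, for all $z$ close to $p$, the set $s\overline U\times[0,b_0]$ lies in $\mathcal U$. Take $\eta$ from Proposition \ref{heis}, and choose $\mathcal U'$ so small that this inclusion and $b<\eta$ hold for $z\in\dd\cap\mathcal U'$.

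When $z$ runs over $K$, $s$ runs over a compact subset of $S'$. The sets $s\overline U\times[0,b_0]$ then fill a compact subset of $(\dd\cup\bd)\cap\mathcal U$. By Lemma \ref{approx}, the norms $\|F_s\|_N$ are uniformly bounded for some $N$, and $B(F_s)=0$. On the slices, $T=\partial_c+\bar\partial_c$ and $\partial_b=i(\partial_c-\bar\partial_c)$. So Proposition \ref{heis} gives \eqref{Ac} for $f=\Delta_cF$ and $\alpha=0$, with $A_0$ independent of $F$ and $K$. The finitely many terms with $j+l<m$ are bounded on $K$ in any case.

The vector fields generating the action of $S'$ commute with $\partial_c$ and $\bar\partial_c$, and they preserve $\mathcal R$. Together with $\partial_b$ they span the tangent space at each point of $\dd$. This gives \eqref{Ac} for every $\alpha$ and proves the claim. We take the same $\mathcal U'$ and $A_0$ for all the $c^j$.

\smallskip
\emph{Step 2: extension of $EF$ for $E\in\mathcal E$.} Since $G$ is connected, $\mathcal E$ is spanned by $\Delta_c$ and its iterated commutators with elements of $\mathfrak g$. So $E$ is a sum of operators $P_1\Delta_cP_2$, with $P_1,P_2$ in the enveloping algebra. By Step 1, $EF\in\mathcal A_{c^j}$ for every $j$. Let
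\begin{equation}\label{box}
\Pi=\Bigl\{\sum_j\zeta_jc^j:\ |\Re\zeta_j|\leq\eps,\ 0\leq\Im\zeta_j\leq\eps\Bigr\},
\end{equation}
with $\eps$ so small that $p+\Pi\subset\mathcal U'$. For small $\tau>0$, the box $p+i\tau e+\Pi$ is a compact subset of $\dd\cap\mathcal U'$. By Lemma \ref{sep}(i), $EF$ extends holomorphically to a complex neighborhood of this box, whose width depends neither on $\tau$ nor on $F$. For $\tau$ small, that neighborhood contains a fixed ball $\mathcal B_1$ about $p$ which meets the interior of the box. We take the real part of $\mathcal B_1$ inside $\mathcal U'$. The extension agrees with $EF$ on $\dd\cap\mathcal B_1$, since this set is convex.

\smallskip
\emph{Step 3: removal of the pole.} Let $f$ be an entry of $M_F$. By Lemma \ref{span}, $H=(\det y)^hf$ extends holomorphically to $\mathcal B_1$. Suppose that $h\geq1$. At regular points, $f(\cdot,b)$ is bounded in the sense of distributions by Lemma \ref{ode}. Hence $H=0$ on $\bd\cap\mathcal B_1$.

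Let $y=y_1+y_{1/2}+y_0$ be the Peirce decomposition with respect to $e_0$. The Schur complement $\tilde y=y_0-P(y_{1/2})y_1^{-1}$ lies in the simple algebra $V_0=\ker L(e_0)$; if $e_0=0$, then $\tilde y=y$. Use $(x,y_1,y_{1/2},\tilde y)$ as holomorphic coordinates, on a fixed product of balls inside $\mathcal B_1$. There, $\det y$ is a nonvanishing multiple of the determinant $\det_0\tilde y$ of $V_0$, which is an irreducible polynomial. The set $\bd$ consists of the real points at which $\tilde y$ lies in the smooth part of the boundary of the cone of $V_0$. That part is stable under dilations and Zariski dense in $\{\det_0=0\}$. Expanding $H$ in homogeneous polynomials of $\tilde y$, we see that $H$ vanishes on $\{\det_0\tilde y=0\}$. So $H/\det y$ is holomorphic on the product of balls. Repeating this $h$ times gives the extension of $f$.

Finally, regard $z-p$ and $\bar z-\bar p$ as independent variables $\xi,\xi'$, and put
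\begin{equation}\label{pot}
F_0(\xi,\xi')=\int_0^1\!\!\int_0^1M_F(\sigma\xi,\sigma'\xi')(\xi,\xi')\,d\sigma\,d\sigma' .
\end{equation}
The extended form $\partial\bar\partial F$ is closed, so $M_{F_0}=M_F$ near $p$. Thus $F-F_0$ is pluriharmonic.
\end{proof}

\begin{remark}
The converse holds for Hua-harmonic functions that are $O(\delta^{-N})$. Indeed the pluriharmonic part $H$ satisfies $\partial_b^2H=-T^2H$, so by Lemma \ref{ode} all its transversal derivatives are bounded as distributions.
\end{remark}

\subsection{Regularity near a minimal circle}

\begin{theorem}\label{circle}
A Hua-harmonic function on $D$ that is regular near a minimal circle is pluriharmonic.
\end{theorem}

\begin{proof}
We may assume that the circle is $\Gamma$. Let $\dd'$ be the tube over the cone of $V'$, $\D$ the unit disc and $\T$ the unit circle. We restrict the function $F$ to $\dd'\times\D$, embedded in $\dd$ by
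$$
(z',\zeta)\longmapsto z'+i\,\frac{1+\zeta}{1-\zeta}\,c .
$$
In the bounded realization this map is $(z'-ie')(z'+ie')^{-1}+\zeta c$. It is holomorphic near $\{0\}\times\overline\D$ and sends $\{0\}\times\T$ onto $\Gamma$. By Theorem \ref{local}, $f=\partial_\zeta\partial_{\bar\zeta}F$ extends analytically to a neighborhood of $\{0\}\times\T$.

We first show that $f$ extends to a neighborhood of $\{0\}\times\overline\D$. Choose $\zeta_0\in\D$ such that $f$ is analytic near $(0,\zeta_0)$, and let $|\zeta_0|<\rho<1$. All solutions of the Laplace-Beltrami equation on $\dd$ extend to a fixed complex ball about $ie$, with a bound in terms of their maximum on a fixed compact set. The point $(z',\zeta)$ is the image of $ie$ under an affine automorphism that acts separately on the two factors, and whose action on the second depends only on $\zeta$. Therefore all the functions $f(z',\cdot)$, $z'\in\dd'$, extend to one connected complex neighborhood $\mathcal N$ of $\{|\zeta|\leq\rho\}$, with bounds that are locally uniform in $z'$.

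Let $\Pi$ be a small box of the form \eqref{box} for $V'$. Apply Lemma \ref{sep}(ii) to $i\tau e'+\Pi$, with $\mathcal N_0$ a small ball about $\zeta_0$. We obtain an extension of $f$ to a complex neighborhood of $(i\tau e'+\Pi)\times\{|\zeta|\leq\rho\}$ whose width is independent of $\tau$. For small $\tau$ it contains $\{0\}\times\{|\zeta|\leq\rho\}$, as required.

Now take $X=L(e'-c)$ in \eqref{hua}. This operator equals $1$, $0$, $-1$ on $V'$, $W$, $\R c$. So on $\dd'\times\D$ we have
$$
\Delta'F=\Delta_\D F,\qquad\text{where}\quad
\Delta'F=4\sum_jM_F\bigl(P(y')e_j,e_j\bigr),\quad
\Delta_\D=(1-|\zeta|^2)^2\partial_\zeta\partial_{\bar\zeta},
$$
the sum running over an orthonormal basis of $V'$. The two operators commute, so $\Phi=\Delta_\D F=(1-|\zeta|^2)^2f$ satisfies the same equation. Let $\Phi_j(\zeta)$ be the term of degree $j$ in the Taylor series of $\Phi(\cdot,\zeta)$ at $z'=0$. The operator $\Delta'$ preserves the finite dimensional space of homogeneous polynomials of degree $j$ in $(x',y')$. Hence $\Delta'\Phi_j=\Delta_\D\Phi_j$.

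Suppose that $\Phi_j\not\equiv0$. The span of its values is stable under $\Delta'$. Composing $\Phi_j$ with an eigenvector of the transposed operator, we get a scalar function $\phi\not\equiv0$ that is real analytic near $\overline\D$ and satisfies $\Delta_\D\phi=\kappa\phi$. Write $\phi=(1-|\zeta|^2)^l\phi_1$ with $l\geq2$, where $\phi_1$ is analytic and does not vanish identically on $\T$. Comparing the terms of lowest order at $\T$ gives $\kappa=l(l-1)>0$. Since $\phi=0$ on $\T$, the maximum principle gives $\phi\equiv0$, a contradiction.

Thus $\Phi\equiv0$, and in particular $\Delta_cF(ie)=0$. The function $F\circ g$ is regular near $\Gamma$ for all $g$ close to the identity. So $\Delta_c(F\circ g)(ie)=0$ for these $g$, and by analyticity for all $g\in G$. We conclude with Lemma \ref{span}.
\end{proof}

\subsection{Polynomials and the optimal growth condition}

For $j\leq r$, let $V^{(j)}$ be the Peirce subalgebra with unit $c_1+\dots+c_j$. Let $\pi_j$ be the orthogonal projection onto it, $\det_j$ its determinant, $\dd^{(j)}$ its tube domain, and $\nu_j=1+(j-1)d/2$. Then
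\begin{equation}\label{pull}
F\text{ is Hua-harmonic on }\dd^{(j)}\iff F\circ\pi_j\text{ is Hua-harmonic on }\dd .
\end{equation}
Indeed, $\pi_j$ intertwines the actions of the two triangular groups, so it suffices to compare \eqref{hua} at $ie$. For this we check that the compressions of $\mathfrak g_\Omega$ to $V^{(j)}$ make up the Lie algebra of the smaller cone. If $v,w$ lie in different Peirce spaces of $c_1+\dots+c_j$, then $v\,\Box\,w$ has zero compression. If they lie in the same one, then $v\,\Box\,w$ preserves $V^{(j)}$ and generates automorphisms of its cone. The elements $v,w\in V^{(j)}$ already give the whole Lie algebra.

Let $\mu$ be the infimum of $j\nu_j$ over the indices $2\leq j\leq r$ for which $\nu_j$ is an integer. By the classification of symmetric cones,
$$
\mu=d+2\ \ (d\text{ even}),\qquad\mu=6\ \ (d=1,\ r\geq3),\qquad\mu=\infty\ \ (r=2,\ n=d+2\text{ odd}).
$$

\begin{lemma}\label{poly}
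Every Hua-harmonic polynomial in $(x,y)$ of degree less than $\mu$ is pluriharmonic. If $\mu<\infty$, there is one of degree $\mu$ that is not.
\end{lemma}

\begin{proof}
For the second assertion, take $\det_j(\pi_jy)^{\nu_j}$ and use \eqref{pull}.

Let $F$ be a Hua-harmonic polynomial of least degree that is not pluriharmonic. By dilation invariance we may take it homogeneous. Its $x$-derivatives are pluriharmonic, so $M=M_F$ depends only on $y$. Since $\partial\bar\partial F$ is closed, $\partial M_{jl}/\partial y_h$ is symmetric in all three indices. Hence $M=M_q+\Theta$, where $q$ is a homogeneous polynomial in $y$ and $\Theta$ is a constant antisymmetric form. Condition \eqref{hua} is unchanged when $M$ is transposed, so both $M_q$ and $\Theta$ satisfy it.

Let $y$ tend to a point $c$ of an extreme ray in \eqref{hua}. We get $\Theta(Xc,c)=0$ for all $X\in\mathfrak g_\Omega$. For a primitive idempotent $c$, the choice $X=L(w)$ gives $\Theta(c,W)=0$. Let $c'$ be a primitive idempotent orthogonal to $c$, and choose $w$ in their common Peirce space with $|w|^2=2$. The curve $c(t)=\exp(2t\,w\,\Box\,c)c=c+tw+t^2c'$ stays on extreme rays, so
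$$
0=\Theta\bigl(c(t),\dot c(t)\bigr)=\Theta(c,w)+2t\,\Theta(c,c')+t^2\Theta(w,c').
$$
Thus $\Theta(c,V')=0$ as well. As $c$ is arbitrary, $\Theta=0$.

So the Hua-harmonic polynomials in $y$ that are homogeneous of degree $\deg F\geq2$ form a nonzero $G_\Omega$-module. Every such module contains a conical polynomial $\prod_{h\leq j}\det_h(\pi_hy)^{l_h}$, with integers $l_h\geq0$ and $l_j>0$ \cite[Chapter XI]{FK}. By \eqref{pull} this polynomial is Hua-harmonic on $\dd^{(j)}$. If $j=1$, it is harmonic on a half-plane and so has degree $1$, which is excluded. Hence $j\geq2$. On the slice of Lemma \ref{slice} for $\dd^{(j)}$ it equals $b^{l_j}$, and the equation there gives $l_j=\nu_j$. Therefore $\deg F\geq j\nu_j\geq\mu$.
\end{proof}

In the next theorem, as in \cite{BBDHJ}, no regularity is assumed at the points at infinity.

\begin{theorem}\label{growth}
Let $F$ be Hua-harmonic on $\dd$ and regular at every point of $\bd$. Then $F$ is the sum of a pluriharmonic function and an entire function of $(x,y)$. If $\mu<\infty$ and $\sup_{|z|<R}|F|=o(R^\mu)$ as $R\to\infty$, then $F$ is pluriharmonic. This fails with $O(R^\mu)$.
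\end{theorem}

For $\mu=\infty$, Theorem \ref{optimal} will show that no growth condition is needed.

\begin{proof}
Apply Theorem \ref{local} to $F(R\,\cdot)$, with $p=0$ and $\mathcal U$ the unit ball. Then $M_F$ extends to $R\mathcal B$ for every $R$, so the function $F_0$ of \eqref{pot} is entire.

By the continuity of $B(F)$ in Lemma \ref{ode}, the bounded elements of $\mathcal R$ form a Banach space for the uniform norm. The map sending $F$ to the extension of $M_F$ to $\mathcal B$ has a closed graph, so it is continuous. After rescaling, this gives
$$
R^2\sup_{\frac12R\mathcal B}|M_F|\leq C\sup_{|z|<R}|F| .
$$
Under the growth condition, $F_0$ is therefore a Hua-harmonic polynomial of degree less than $\mu$. Both remaining assertions follow from Lemma \ref{poly}.
\end{proof}

\subsection{Optimality of the result}

Call a compact set $E\subset\partial D$ \emph{rigid} if every Hua-harmonic function on $D$ that is regular near $E$ is pluriharmonic.

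\begin{theorem}\label{optimal}
\emph{(i)} If $r=2$ and $n$ is odd, a point of $\partial D$ is rigid if and only if it belongs to the Shilov boundary.

\emph{(ii)} For all other domains, no proper closed subset of a minimal circle is rigid, and no compact set of zero one-dimensional Hausdorff measure is rigid.

In each negative case there is a bounded counterexample that is real analytic across the set in question.
\end{theorem}

\begin{proof}
(i) Let $F$ be regular near a point of the Shilov boundary, which we take to be $0\in\partial\dd$. The homogeneous Taylor terms of the function $F_0$ in \eqref{pot} are Hua-harmonic. By Lemma \ref{poly} they are pluriharmonic. So $M_F$ vanishes near $0$, and hence everywhere. In rank $2$, the other boundary points form the single orbit $\bD$. Appendix \ref{example} gives a counterexample for one of them.

(ii) First let $E$ be a compact subset of $\overline\dd$. Choose $j\geq2$ with $\nu_j$ an integer. Let $\varphi\not\equiv0$ be a continuous nonnegative function on $V^{(j)}$, supported in the ball of radius $1$ about $R(c_1+\dots+c_j)$, and put
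$$
F(z)={\det}_j(\pi_jy)^{\nu_j}\int_{V^{(j)}}\bigl|{\det}_j(\pi_jz-\xi)\bigr|^{-2\nu_j}\varphi(\xi)\,d\xi .
$$
Up to a constant, this is a Poisson-Szeg\H{o} integral on $\dd^{(j)}$ composed with $\pi_j$. So it is bounded and Hua-harmonic. For large $R$, the integral is positive and real analytic near $E\cup\{0\}$. Then $F$ is analytic across $E$. It is not pluriharmonic, because its lowest Taylor term at $0$ is a positive multiple of $\det_j(\pi_jy)^{\nu_j}$.

It remains to move the sets in (ii) into $\overline\dd$ by an element of $G$. A proper closed subset of $\Gamma$ is moved into $\R c$ by a suitable automorphism $\exp(i\theta L(c))$ of $D$.

Now let $E$ have zero length. For $w\in\overline D$, the function $\zeta\mapsto(e-\zeta w)^{-1}$ maps $\D$ into $\Omega+iV$ and equals $e$ at $0$. Its scalar products with a basis of $V$ chosen in $\Omega$ have positive real part. By Kolmogorov's weak type inequality, the set of $\zeta\in\T$ with $|(e-\zeta w)^{-1}|>1/\eps$ has measure at most $C\eps$, uniformly in $w$. By the polar decomposition, the distance from an invertible $a\in V^\C$ to $\{\det=0\}$ is comparable to $1/|a^{-1}|$. So the set of $\zeta\in\T$ such that $\det(e-\zeta w')=0$ for some $w'$ with $|w'-w|\leq\eps$ has measure at most $C'\eps$. Cover $E$ by balls centered in $E$ whose radii have a small sum. We find $\zeta\in\T$ such that $\det(e-\zeta w)\neq0$ for all $w\in E$, that is, $\zeta E\subset\overline\dd$.
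\end{proof}

\appendix

\section{A lemma about separate analyticity}

The following facts go back to Bernstein and Siciak \cite{Si}. We include the proof because we need the neighborhoods to be independent of the size of the function.

\begin{lemma}\label{sep}
Let $\Pi=[-1,1]^h$.

\emph{(i)} Let $f\in C^\infty(\Pi)$ satisfy $|\partial_j^lf|\leq CA^ll!$ for all $j\leq h$ and $l\geq0$. Then $f$ extends holomorphically to a complex neighborhood of $\Pi$ that depends only on $A$ and $h$.

\emph{(ii)} Let $\mathcal N\subset\C^2$ be open and connected, let $\mathcal N_0,\mathcal N_1\Subset\mathcal N$ be nonempty open sets, and let $\Pi_0$ be a complex neighborhood of $\Pi$. There is a complex neighborhood $\Pi_1$ of $\Pi$ with the following property. Suppose that $f$ is bounded and continuous on $\Pi\times\mathcal N$ and holomorphic in the second variable, and that it has a bounded holomorphic extension to $\Pi_0\times\mathcal N_0$. Then it extends holomorphically to $\Pi_1\times\mathcal N_1$.
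\end{lemma}

\begin{proof}
Expand $f=\sum a_\alpha T_\alpha$ in products of Chebyshev polynomials. If $|a_\alpha|\leq C\theta^{|\alpha|}$ with $\theta<1$, the series converges on a product of ellipses that depends only on $\theta$.

In (i), $f$ has a bounded extension in each variable separately to an ellipse determined by $A$. So $|a_\alpha|\leq C'\theta^{\alpha_j}$ for each $j$, with $\theta=\theta(A)<1$. Hence $|a_\alpha|\leq C'\theta^{|\alpha|/h}$.

In (ii), the $a_\alpha$ are holomorphic and uniformly bounded on $\mathcal N$. On $\mathcal N_0$ they satisfy $|a_\alpha|\leq C\theta^{|\alpha|}$, with $\theta<1$ determined by $\Pi_0$. The two-constants theorem gives $|a_\alpha|\leq C'\theta^{\kappa|\alpha|}$ on $\mathcal N_1$, where $\kappa>0$ depends only on $\mathcal N$, $\mathcal N_0$ and $\mathcal N_1$.
\end{proof}

\section{An example on the Lie ball}\label{example}

Let $V=\R\times\R^{n-1}$ with $n\geq3$. Write $x=(x_0,x')$, so that $e=(1,0)$ and $\det y=y_0^2-|y'|^2$. Put
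$$
F(x+iy)=\int_{-\pi/2}^{\pi/2}\frac{x_1\cos\theta+y_1\sin\theta}{\sqrt{|x'\cos\theta+y'\sin\theta|^2+\det y}}\,d\theta .
$$
Then $|F|\leq\pi$ on $\dd$, and $F$ is real analytic across every point of $\bd$ at which $x'$ and $y'$ are linearly independent. If $x_1\neq0$, the function $\zeta\mapsto F(x+\zeta e)$ on the upper half-plane is bounded, nonconstant and independent of $\Re\zeta$. So it is not harmonic, and $F$ is not pluriharmonic.

To see that $F$ is Hua-harmonic, we write it as a ray transform, in the spirit of John \cite{Jo}. With $\sigma=\tan\theta$,
\begin{equation}\label{ray}
F(x+iy)=\int_\R\Psi\bigl(x+\sigma y,(1+\sigma^2)\det y\bigr)\frac{d\sigma}{1+\sigma^2},
\end{equation}
where $\Psi(x,\beta)=\partial_{x_1}\sqrt{|x'|^2+\beta}$. Denoting derivatives by subscripts, we have
\begin{equation}\label{ads}
4\beta\Psi_{\beta\beta}-2(n-2)\Psi_\beta+\sum_{j\geq1}\Psi_{jj}=\Psi_{00},\qquad
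|\partial_x^\alpha\partial_\beta^l\Psi|\leq C_{\alpha,l}\,\beta^{-l-|\alpha|/2}.
\end{equation}
Indeed, the equation already holds for $\sqrt{|x'|^2+\beta}$.

Composing $F$ with $z\mapsto gz+a$ amounts to replacing $\Psi$ by $\Psi(gx+a,\det(ge)\beta)$, which again satisfies \eqref{ads}. So it suffices to check \eqref{hua} at $ie$ for every function \eqref{ray} with $\Psi$ satisfying \eqref{ads}. The algebra $\mathfrak g_\Omega$ is spanned by the rotations, the boosts and the identity. They require the vanishing at $ie$ of the following three expressions, where $j,l\geq1$ and $\Psi$ is evaluated at $(\sigma e,1+\sigma^2)$:
\begin{align*}
F_{x_jy_l}-F_{x_ly_j}&=\int_\R(\Psi_{jl}-\Psi_{lj})\frac{\sigma\,d\sigma}{1+\sigma^2},\\
F_{x_0x_j}+F_{y_0y_j}&=\int_\R(\Psi_{0j}+2\sigma\Psi_{j\beta})\,d\sigma=\int_\R\frac{d}{d\sigma}\Psi_j\,d\sigma,\\
\sum_{h\geq0}(F_{x_hx_h}+F_{y_hy_h})&=\int_\R\Bigl(\sum_{h\geq0}\Psi_{hh}+4\sigma\Psi_{0\beta}+4\beta\Psi_{\beta\beta}-2(n-2)\Psi_\beta\Bigr)d\sigma\\
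&=2\int_\R\frac{d}{d\sigma}\Psi_0\,d\sigma .
\end{align*}
The first is zero. The other two vanish because $\Psi_j$ and $\Psi_0$ tend to $0$ as $|\sigma|\to\infty$, by \eqref{ads}.

\begin{thebibliography}{BBDHJ}

\bibitem[BBDHJ]{BBDHJ} A. Bonami, D. Buraczewski, E. Damek, A. Hulanicki and Ph. Jaming, \emph{Maximum boundary regularity of bounded Hua-harmonic functions on tube domains}, J. Geom. Anal. 14 (2004); arXiv:math/0402030.

\bibitem[CLi]{CLi} R.-Y. Chen and S.-Y. Li, \emph{Graham theorem on bounded symmetric domains}, arXiv:1708.03434.

\bibitem[CLiu]{CLiu} R.-Y. Chen and S. Liu, \emph{Boundary rigidity of line-bundle Shilov--Poisson transforms on bounded symmetric domains}, arXiv:2610.08039.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem[FS]{FS} G. B. Folland and E. M. Stein, \emph{Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. 27 (1974), 429--522.

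\bibitem[FGMT]{FGMT} R. L. Frank, M. d. M. Gonz\'alez, D. D. Monticelli and J. Tan, \emph{An extension problem for the CR fractional Laplacian}, Adv. Math. 270 (2015), 97--137.

\bibitem[Gr]{Gr} C. R. Graham, \emph{The Dirichlet problem for the Bergman Laplacian I, II}, Comm. Partial Differential Equations 8 (1983), 433--476 and 563--641.

\bibitem[Jo]{Jo} F. John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math. J. 4 (1938), 300--322.

\bibitem[JK]{JK} K. D. Johnson and A. Kor\'anyi, \emph{The Hua operators on bounded symmetric domains of tube type}, Ann. of Math. 111 (1980), 589--608.

\bibitem[Si]{Si} J. Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$}, Ann. Polon. Math. 22 (1969), 145--171.

\bibitem[Tr]{Tr} B. Trojan, \emph{Asymptotic expansions and Hua-harmonic functions on bounded homogeneous domains}, Math. Ann. 336 (2006).

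\bibitem[We]{We} A. Weinstein, \emph{Generalized axially symmetric potential theory}, Bull. Amer. Math. Soc. 59 (1953), 20--38.

\bibitem[X]{X} M. Xiao, \emph{Bergman-harmonic functions on classical domains}, Int. Math. Res. Not. (2021).

\end{thebibliography}

\end{document}
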